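\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\vb}{\mathbf}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vy}{\mathbf y}
\newcommand{\vU}{\mathbf U}
\newcommand{\ve}{\mathbf e}
\newcommand{\ms}{\mathbb S}
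\newcommand{\Id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks

\title[Homogenization for small adiabatic exponents]{Homogenization of the planar evolutionary compressible Navier-Stokes equations for small adiabatic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the evolutionary compressible Navier-Stokes equations with pressure $\rho^\gamma$ in a planar domain with holes of size $\exp(-\e^{-\alpha})$ and mutual distance at least $\e$. For $\alpha>2$, the holes were known to leave no trace in the limit if $\gamma>2$. We prove this for $\gamma=2$ and arbitrary finite energy weak solutions. For every $\gamma>1$, we obtain the same conclusion with a rate, for well-prepared data and as long as the limit system has a smooth solution. The latter result extends to the critical case $\alpha=2$, where a Brinkman term depending on both viscosities appears.
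\end{abstract}

\section{Introduction}
The effect of many small obstacles on a viscous fluid depends on how their size compares with their distance. For incompressible fluids, this was worked out by Allaire \cite{Al}, following Cioranescu and Murat \cite{CM}. In the plane, holes of size $\exp(-\e^{-\alpha})$ at distance $\e$ lead to Darcy's law if $\alpha<2$ and to Brinkman's law if $\alpha=2$. They do not change the equations if $\alpha>2$.\\

For compressible fluids with pressure $\rho^\gamma$, the results also depend on $\gamma$. In three dimensions, the evolutionary problem with tiny holes was treated for $\gamma>6$ in \cite{LS} and for $\gamma>3$ in \cite{OP}. Brinkman's law was derived in combination with a low Mach number limit in \cite{BO,BLMO}. In two dimensions, the steady problem is covered for all $\gamma>1$ by \cite{NP}. For the evolutionary problem, Bravin \cite{Br} removed a single hole, and Ne\v casov\'a and Oschmann \cite{NO} treated all $\alpha>2$. Both works need $\gamma>2$, and \cite{NO} explains why the cut-off used there cannot do better. The same restriction appears in the recent two-phase result \cite{OW}; hard sphere pressures are considered in \cite{CO}. The condition $\gamma>2$ excludes the shallow water pressure and the planar monatomic gas ($\gamma=2$), as well as all polyatomic gases ($1<\gamma<2$).\\

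We prove two results in this range. Theorem~\ref{thmA} extends the theorem of \cite{NO} to $\gamma=2$. Theorem~\ref{thmB} covers all $\gamma>1$ and all $\alpha\ge2$ and gives a rate, but it requires well-prepared data and a regular solution to compare with. The main obstacle is the convective term near the holes. For $\gamma=2$, we show that at each time only few length scales contribute to it, and we spread the cut-off over many more. For $\gamma<2$, we let the cut-off depend on the solution, so that it avoids the scales at which mass concentrates.

Several tools are borrowed. The solenoidal cut-offs come from \cite{Br,NO}, and freezing a test function near a small body is used in \cite{FRZ}. Testing with $x/|x|$ is a Morawetz-type device, known in the steady compressible theory from \cite{FGS,PS}. The compactness of the density follows \cite{Li,FNP}. The relative energy is that of \cite{FJN}; it was used for homogenization in \cite{HNO}.\\

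\paragraph{\textbf{Notation.}} Densities and velocities are extended by zero to $\R^2$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\e$, and $\e$ is always small. We abbreviate $L^q(0,T;Z(D))$ by $L^qZ$. We set $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\del_2,\del_1)$, $\curl=\nabla^\perp\cdot{}$, $\ve=x/|x|$, $B_r=\{|x|<r\}$, and $A_r=B_{2r}\setminus B_r$. The mean of $v$ over a set $G$ is $(v)_G$, and $\langle v\rangle(x)$ is its mean over the circle $\del B_{|x|}$. We fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$, and put $\zeta_r(x)=\zeta(|x|/r)$. In expressions belonging to the $i$-th hole, in particular under $\sum_i$, the origin is placed at the point $z_i$ defined below.

\section{The model, weak solutions, and the main results}
\subsection{The perforated domain and the Navier-Stokes equations}
Let $D\subset\R^2$ be a smooth bounded domain, and let $F\subset B_1$ be the closure of a smooth simply connected domain. For each $\e$, let $z_1,\dots,z_N\in D$ satisfy
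\[
|z_i-z_j|\ge2\e\quad(i\ne j),\qquad \dist(z_i,\del D)>\e .
\]
For $\alpha\ge2$, set
\[
L=\e^{-\alpha},\qquad \lambda=\log L,\qquad a=\exp(-L),\qquad D_\e=D\setminus\bigcup_i(z_i+aF).
\]
The discs $B_\e(z_i)$ are disjoint, so $N\lesssim\e^{-2}\le L$. We consider
\begin{equation}\label{NSE}
\begin{cases}
\del_t\rho+\div(\rho\vu)=0&\text{in }(0,T)\times D_\e,\\
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla p(\rho)=\div\ms(\nabla\vu)+\rho\vb f&\text{in }(0,T)\times D_\e,\\
\vu=0&\text{on }(0,T)\times\del D_\e,\\
\rho(0)=\rho_{\e0},\quad(\rho\vu)(0)=\vb q_{\e0}&\text{in }D_\e .
\end{cases}
\end{equation}
Here $p(\rho)=\rho^\gamma$, $\vb f\in L^\infty((0,T)\times D)$, and
\[
\ms(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T-\div\vu\,\Id)+\eta\div\vu\,\Id,\qquad\mu>0,\quad\eta\ge0 .
\]
We put $\nu=\mu+\eta$ and $H(\rho)=\rho^\gamma/(\gamma-1)$. For $\vv,\vw\in W^{1,2}_0(D)$,
\[
Q(\vv,\vw):=\int_D\ms(\nabla\vv):\nabla\vw=\int_D\nu\div\vv\div\vw+\mu\curl\vv\curl\vw,\qquad Q(\vv,\vv)\ge\mu\|\nabla\vv\|_{L^2}^2 .
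\]

\subsection{Weak solutions and main results}
\begin{defin}
Let $\rho_{\e0}\ge0$ and $\vb q_{\e0}$ have finite energy. A pair $(\rho,\vu)$ is a \emph{finite energy weak solution} of \eqref{NSE} if:
\begin{itemize}
\item $\vu\in L^2(0,T;W^{1,2}_0(D_\e))$, $\rho\ge0$, and $(\rho,\rho\vu)\in C_{\rm w}([0,T];L^\gamma\times L^{\frac{2\gamma}{\gamma+1}})$ attains the initial data;
\item for $b(s)=s$, and for all $b\in C^1([0,\infty))$ with $b$ and $sb'(s)$ bounded,
\begin{equation}\label{ren}
\del_tb(\rho)+\div(b(\rho)\vu)+(\rho b'(\rho)-b(\rho))\div\vu=0\quad\text{in }\mathcal D'((0,T)\times\R^2);
\end{equation}
\item the momentum equation holds in $\mathcal D'((0,T)\times D_\e)$;
\item for almost all $\tau\in(0,T)$,
\begin{equation}\label{EI}
\int_D\Big(\frac{|\rho\vu|^2}{2\rho}+H(\rho)\Big)(\tau)+\int_0^\tau Q(\vu,\vu)\le\int_D\Big(\frac{|\vb q_{\e0}|^2}{2\rho_{\e0}}+H(\rho_{\e0})\Big)+\int_0^\tau\!\!\int_D\rho\vb f\cdot\vu .
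\end{equation}
\end{itemize}
\end{defin}
By lower semicontinuity, \eqref{EI} then holds for every $\tau\in[0,T]$. Such solutions exist for all $\gamma>1$, see \cite{FNP}.

\begin{theorem}\label{thmA}
Let $\gamma\ge2$ and $\alpha>2$. Let $(\rho_\e,\vu_\e)$ be finite energy weak solutions of \eqref{NSE} with
\[
\rho_{\e0}\to\rho_0\text{ in }L^\gamma(D),\qquad\frac{|\vb q_{\e0}|^2}{\rho_{\e0}}\to\frac{|\vb q_0|^2}{\rho_0}\text{ in }L^1(D),\qquad\vb q_{\e0}\to\vb q_0\text{ in }\mathcal D'(D).
\]
Then, along a subsequence, $\rho_\e\to\rho$ in $C_{\rm w}([0,T];L^\gamma(D))$ and in $L^1((0,T)\times D)$, and $\vu_\e\weak\vu$ in $L^2W^{1,2}_0$. The limit is a finite energy weak solution of \eqref{NSE} in $D$ with data $(\rho_0,\vb q_0)$.
\end{theorem}
The convergence of $\vb q_{\e0}$ only identifies the initial momentum; it is used implicitly in \cite{NO}.

For smaller $\gamma$, we compare with solutions of the system with a friction coefficient $\fk=\fk(x)$,
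\begin{equation}\label{Brink}
\del_t\sigma+\div(\sigma\vU)=0,\qquad\sigma(\del_t\vU+\vU\cdot\nabla\vU)+\nabla p(\sigma)+\fk\vU=\div\ms(\nabla\vU)+\sigma\vb f
\end{equation}
in $(0,T)\times D$, with $\vU=0$ on $\del D$. We call a solution \emph{$M$-regular} if
\[
\sigma\ge1/M,\qquad\|(\sigma,\vU)\|_{W^{1,\infty}((0,T)\times D)}+\|\nabla^2\vU\|_{L^\infty}+\|\fk\|_{L^\infty}\le M .
\]
The relative energy is
\[
\E(t)=\int_D\mathfrak e(t,x)\dd x,\qquad\mathfrak e=\frac{|\rho\vu-\rho\vU|^2}{2\rho}+H(\rho)-H'(\sigma)(\rho-\sigma)-H(\sigma).
\]
Fix a probability density $\varpi\in C_c^\infty(B_1)$. The friction generated by the holes is
\[
\fk_\e(x)=\frac{c_*}{L}\sum_{i=1}^N\e^{-2}\varpi\Big(\frac{x-z_i}\e\Big),\qquad c_*=\frac{4\pi\mu(\mu+\eta)}{2\mu+\eta}.
\]

\begin{theorem}\label{thmB}
Let $\gamma>1$, $\alpha\ge2$, and $M\ge1$. There are $\e_0,C>0$ such that the following holds for $\e<\e_0$. Let $(\rho,\vu)$ be a finite energy weak solution of \eqref{NSE}, and let $(\sigma,\vU)$ be an $M$-regular solution of \eqref{Brink}. If
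\[
\E(0)+\|\fk-\fk_\e\|_{W^{-1,2}(D)}^2\le M\e^2,
\]
then
\[
\sup_{[0,T]}\E+\lambda^{-2}\|\vu-\vU\|_{L^2L^2}^2\le C\big(\E(0)+\lambda^2\|\fk-\fk_\e\|^2_{W^{-1,2}(D)}+\lambda^7\e^{2\alpha-2}\big).
\]
\end{theorem}

\begin{cor}\label{cor}
Let $\gamma>1$. Let $(\sigma,\vU)\in C^3([0,T]\times\overline D)$ solve \eqref{Brink} with $\sigma>0$, and let $(\rho_\e,\vu_\e)$ be finite energy weak solutions of \eqref{NSE} with $\E(0)\lesssim\e^2$.
\begin{enumerate}
\item If $\alpha>2$ and $\fk=0$, then $\sup_{[0,T]}\E\lesssim\E(0)+\e^{2(\alpha-2)}$.
\item If $\alpha=2$, the $z_i$ are all points of $2\e\mathbb Z^2\cap D$ at distance greater than $\e$ from $\del D$, and $\fk=c_*/4$, then $\sup_{[0,T]}\E\lesssim\e^2|\log\e|^7$.
\end{enumerate}
In both cases, $\rho_\e\to\sigma$ in $L^\infty L^\gamma$ and $\vu_\e\weak\vU$ in $L^2W^{1,2}_0$.
\end{cor}
The condition on $\E(0)$ holds, for instance, if the initial data are the restrictions of $\sigma(0)$ and $(\sigma\vU)(0)$ to $D_\e$. No smallness of $T$ or of $(\sigma,\vU)$ is required.

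\begin{rem}
We do not know whether Theorem~\ref{thmA} holds in full generality for $1<\gamma<2$. In that range, the energy allows a disc of radius $r$ to carry a mass much larger than $r$, at every small scale. In Theorem~\ref{thmB}, the smallness of $\E$ excludes this at the scale $\e$, and our construction starts from there.
\end{rem}

\section{Uniform bounds}
In this section, $\gamma>1$, $\alpha\ge2$, and the initial energies are bounded. We drop the index $\e$ and write $p=p(\rho)$. The energy inequality, conservation of mass, and Gr\"onwall's lemma give
\begin{equation}\label{bds}
\|\rho\|_{L^\infty L^\gamma}+\|\rho|\vu|^2\|_{L^\infty L^1}+\|\vu\|_{L^2W^{1,2}}\lesssim1 .
\end{equation}
By H\"older's inequality, for every $t$ and every disc of radius $r\le1$,
\begin{equation}\label{disc}
\int_{B_r}(\rho+|\rho\vu|)\lesssim r^{1-1/\gamma}.
\end{equation}
We shall also use that, for $r\le R$ and $q<\infty$,
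\begin{equation}\label{poinc}
\big(|v-(v)_{B_R}|^q\big)_{B_r}^{1/q}\lesssim\big(1+\log(R/r)\big)^{1/2}\|\nabla v\|_{L^2(B_R)} .
\end{equation}
This follows from the Sobolev-Poincar\'e inequality on $B_r$ and from the bound $|(v)_{B_r}-(v)_{B_R}|\lesssim\int_{B_R}|\nabla v|/(r+|x|)$.

For fields $\phi$ vanishing on $\del D$, but not necessarily on the holes, define
\begin{align*}
\cI_\tau(\phi)&=\int_0^\tau\!\!\int_D\big(\rho\vu\cdot\del_t\phi+\rho\vu\otimes\vu:\nabla\phi+\rho\vb f\cdot\phi\big)-\Big[\int_D\rho\vu\cdot\phi\Big]_0^\tau,\\
\cR_\tau(\phi)&=\cI_\tau(\phi)+\int_0^\tau\!\!\int_Dp\div\phi-\int_0^\tau Q(\vu,\phi).
\end{align*}
Let $\X$ be the class of fields with compact support in $[0,T]\times D$ and bounded divergence that belong to $L^\infty W^{1,q}\cap W^{1,2}(0,T;L^q)$ for all $q<\infty$. By cut-off and mollification, the momentum equation gives $\cR_\tau(\phi)=0$ in two cases: if $\phi$ is Lipschitz and vanishes on $\overline D\setminus D_\e$, and if $\phi\in\X$ vanishes near the holes.

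\begin{lemma}\label{lem:mor}
We have $\displaystyle\sum_i\int_0^T\!\!\int_{B_{\e/2}\setminus B_{2a}}\frac p{|x|}\lesssim L$.
\end{lemma}
\begin{proof}
Let $h(r)=\min\{1,(r/a-1)_+\}$ and $\phi=\sum_i h(|x|)\zeta_{\e/2}\,\ve$. In $B_{\e/2}$,
\[
\nabla\phi=h'\,\ve\otimes\ve+\frac h{|x|}\,\ve^\perp\otimes\ve^\perp\ge0,
\]
so the convective and the pressure term in $\cR_T(\phi)=0$ are both non-negative there. Elsewhere $|\nabla\phi|\lesssim\e^{-1}$. Moreover, $|\phi|\le1$ and $\|\nabla\phi\|_{L^2}^2\lesssim NL\lesssim L^2$. The claim follows from \eqref{bds}.
\end{proof}

\section{Suitable test functions}
Define the matrix field $\Psi_r$ by $\Psi_r\xi=\nabla^\perp(\zeta_r\,\xi\cdot x^\perp)$ for $\xi\in\R^2$. Then
\[
\div(\Psi_r\xi)=0,\qquad\Psi_r=\Id\text{ in }B_r,\qquad\Psi_r=0\text{ outside }B_{2r},\qquad|\nabla\Psi_r|\lesssim r^{-1}\one_{A_r}.
\]
In this and the next section, $\gamma\ge2$ and $\alpha>2$. Let $J=\{k\in\mathbb N:\e^{-2}\le k\le L\}$ and $r_k=2^{-k}$, and set
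\[
\Phi=\frac1\Sigma\sum_{k\in J}\frac1k\Psi_{r_k},\qquad\Sigma=\sum_{k\in J}\frac1k .
\]
Since $\alpha>2$, we have $\Sigma\gtrsim\lambda$. The field $\Phi$ is bounded, equals $\Id$ in $B_{2a}$, and vanishes outside $B_{\hat r}$, where $\hat r=2^{1-\e^{-2}}$.

\begin{lemma}\label{lem:conv}
We have $N\|\nabla\Phi\|_{L^2}^2\lesssim\lambda^{-2}$ and $\displaystyle\sum_i\int_0^T\!\!\int\rho|\vu|^2|\nabla\Phi|\lesssim\lambda^{-1/2}$.
\end{lemma}
\begin{proof}
The first bound follows from $\sum_{k\in J}k^{-2}\lesssim\e^2$. For the second, let $G_k=\bigcup_i(z_i+A_{r_k})$ and
\[
g(t)=\|\nabla\vu\|_{L^2(D)},\qquad n_k(t)=\|\rho\|_{L^2(G_k)},\qquad c_k(t)=\frac1{kr_k}\int_{G_k}\rho|\vu|^2 .
\]
It suffices to show $\sum_{k\in J}\int_0^Tc_k\lesssim\lambda^{1/2}$. The sets $G_k$ are disjoint and $\rho^2\le1+p$. Hence \eqref{bds} and Lemma~\ref{lem:mor} give
\[
\sum_kn_k^2(t)\lesssim1,\qquad\int_0^Tn_k^2\dd t\lesssim Lr_k .
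\]
By \eqref{poinc} and $k\ge\e^{-2}$,
\[
\|\vu\|_{L^4(G_k)}^4\lesssim r_k^2\sum_i\big(|(\vu)_{B_\e}|^4+k^2\|\nabla\vu\|_{L^2(B_\e)}^4\big)\lesssim r_k^2(\e^{-2}+k^2)g^4\lesssim r_k^2k^2g^4 .
\]
Together with the bound on the kinetic energy, this yields $c_k\lesssim\min\{r_k^{-1},n_kg^2\}$.

We distinguish three cases. Where $r_kg^2\ge L^4$, we have $c_k\lesssim L^{-4}g^2$. Where $r_kg^2\le L^{-4}$, we have $c_k\lesssim L^{-2}r_k^{-1/2}n_kg$, and the time integral of this is $O(L^{-3/2})$. As $|J|\le L$, these two cases contribute $O(L^{-1/2})$. Finally, for fixed $t$, only $O(\lambda)$ indices satisfy $L^{-4}<r_kg^2(t)<L^4$. By the Cauchy-Schwarz inequality, the sum of $n_kg^2$ over these indices is $O(\lambda^{1/2}g^2)$.
\end{proof}

Let $Z_\e=\sum_i\zeta_{\hat r}$ and $p_\e=(1-Z_\e)p(\rho)$. Denote by $\cR'_\tau$ the functional $\cR_\tau$ with $p_\e$ in place of $p$, and put $\|\phi\|_\X=\|\phi\|_{L^\infty W^{1,4}}+\|\del_t\phi\|_{L^2L^4}$.

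\begin{prop}\label{prop:ext}
For all $\phi\in\X$ and $\tau\in[0,T]$, we have $|\cR'_\tau(\phi)|\lesssim\lambda^{-1/2}\|\phi\|_\X$.
\end{prop}
\begin{proof}
Let $\|\phi\|_\X=1$, and set
\[
\psi=\sum_i\big[\zeta_{\hat r}(\phi-\phi_i)+\Phi\phi_i\big],\qquad\phi_i(t)=(\phi(t))_{B_{2\hat r}(z_i)} .
\]
Then $\phi-\psi\in\X$ vanishes near the holes, so $\cR_\tau(\phi-\psi)=0$. As $\Phi\phi_i$ is solenoidal, this means
\[
\cR'_\tau(\phi)=\cI_\tau(\psi)-\int_0^\tau Q(\vu,\psi)+\sum_i\int_0^\tau\!\!\int p\,\nabla\zeta_{\hat r}\cdot(\phi-\phi_i).
\]
By Morrey's inequality, $|\phi-\phi_i|\lesssim\hat r^{1/2}$ in $B_{2\hat r}$. Hence the last term is $O(L\hat r^{1/2})$ by Lemma~\ref{lem:mor}.

The field $\psi$ is bounded and supported in $G=\bigcup_iB_{2\hat r}(z_i)$, and $\|\del_t\psi\|_{L^2L^4}\lesssim1$. Its gradient is the sum of $\sum_i\nabla(\Phi\phi_i)$ and, by Poincar\'e's inequality, a term bounded in $L^\infty L^4$. The contribution of $\sum_i\nabla(\Phi\phi_i)$ is $O(\lambda^{-1/2})$ by Lemma~\ref{lem:conv}. Since $\rho\vu$ is bounded in $L^2L^{3/2}\cap L^\infty L^{4/3}$ and $\rho|\vu|^2$ is bounded in $L^1L^{3/2}$, all other terms are $O(|G|^{1/12})$. Both $L\hat r^{1/2}$ and $|G|^{1/12}$ are smaller than any power of $\e$.
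\end{proof}

\section{Convergences and equations in the homogeneous domain}
We prove Theorem~\ref{thmA}. Subsequences are not relabelled, and a bar denotes a weak limit.

\subsection{Limit in the continuity equation}
By \eqref{bds} and the continuity equation, $\rho_\e\to\rho$ in $C_{\rm w}([0,T];L^\gamma)$ and $\vu_\e\weak\vu$ in $L^2W^{1,2}_0$. Recall that $L^q(D)$ embeds compactly into $W^{-1,2}(D)$ for all $q>1$. Thus $\rho_\e\vu_\e\weak\rho\vu$, and $(\rho,\vu)$ solves the continuity equation in $(0,T)\times\R^2$. Since $\rho\in L^2((0,T)\times D)$, the DiPerna-Lions theory \cite[Section~6.2]{NS} shows that $(\rho,\vu)$ satisfies \eqref{ren}. It also shows that $\rho,\rho_\e\in C([0,T];L^1)$, and that \eqref{ren} may be used for the functions $\Lambda_k$ below.

\subsection{Limit in the momentum equation}
Let $0\le\chi\in C_c^\infty(D)$ and $b_n(s)=(1+\frac s{1+s/n})^{1/4}-1$. Both $b_n(\rho_\e)$ and $\rho_\e b_n'(\rho_\e)$ are bounded in $L^\infty L^8$, uniformly in $n$ and $\e$. By \eqref{ren},
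\begin{equation}\label{dt}
\del_t\nabla\Delta^{-1}b(\rho_\e)=-\nabla\Delta^{-1}\big[\div(b(\rho_\e)\vu_\e)+(\rho_\e b'(\rho_\e)-b(\rho_\e))\div\vu_\e\big].
\end{equation}
Hence $\phi=\chi\nabla\Delta^{-1}b_n(\rho_\e)$ belongs to $\X$ and $\|\phi\|_\X\lesssim1$. By \eqref{bds}, all terms in $\cR'_T(\phi)$ other than $\iint\chi p_\e b_n(\rho_\e)$ are bounded. Proposition~\ref{prop:ext} and $n\to\infty$ give $\iint\chi p_\e\rho_\e^{1/4}\lesssim1$. Therefore $p_\e\weak\overline p$ in $L^{1+1/(4\gamma)}_{\rm loc}([0,T]\times D)$.

For $\phi\in C_c^\infty(D)$, Proposition~\ref{prop:ext} and \eqref{bds} yield
\[
\Big|\int_D\big((\rho_\e\vu_\e)(t)-(\rho_\e\vu_\e)(t')\big)\cdot\phi\Big|\le C(\phi)\big(|t-t'|^{1/2}+\lambda^{-1/2}\big).
\]
By the Arzel\`a-Ascoli argument, $\rho_\e\vu_\e\to\rho\vu$ in $C_{\rm w}([0,T];L^{\frac{2\gamma}{\gamma+1}})$, hence strongly in $L^2W^{-1,2}$. It follows that $\rho_\e\vu_\e\otimes\vu_\e\weak\rho\vu\otimes\vu$. By Proposition~\ref{prop:ext}, $(\rho,\vu)$ solves the momentum equation in $D$ with pressure $\overline p$ and initial momentum $\vb q_0$.

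\subsection{Strong convergence of the density}
Let $T_k(s)=s/(1+s/k)$. By \eqref{ren}, $T_k(\rho_\e)\to\overline{T_k}$ in $C_{\rm w}([0,T];L^q)$ for all $q<\infty$. Hence $\vv_\e=\nabla\Delta^{-1}T_k(\rho_\e)$ converges uniformly on $[0,T]\times\overline D$ to $\vv=\nabla\Delta^{-1}\overline{T_k}$, and \eqref{dt} passes to the weak limit. Let $\chi\in C_c^\infty((0,T)\times D)$. Proposition~\ref{prop:ext} gives $\cR'_T(\chi\vv_\e)\to0$. We compare this with the limit equation tested with $\chi\vv$.

Terms containing $\vv_\e$ undifferentiated converge to their counterparts. So does the term coming from the last summand in \eqref{dt}, because $\rho_\e\vu_\e$ converges strongly in $L^2W^{-1,2}$. With $\mathsf R=\nabla^2\Delta^{-1}$, the remaining inertial terms are
\[
\iint\vu_\e\cdot\big(\mathsf R[T_k(\rho_\e)]\,\chi\rho_\e\vu_\e-T_k(\rho_\e)\,\mathsf R[\chi\rho_\e\vu_\e]\big).
\]
We use the commutator lemma \cite[Lemma~3.4]{FNP}: the bilinear expression $\mathsf R[v]\vw-v\mathsf R[\vw]$ is sequentially weakly continuous on $L^{q_1}\times L^{q_2}$ if $1/q_1+1/q_2<1$. Thus the bracket converges weakly in $L^{5/4}$ for each $t$, and hence strongly in $L^2W^{-1,2}$. So these terms converge as well. What is left is the effective viscous flux identity
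\[
\overline{p_\e T_k(\rho_\e)}-\overline p\,\overline{T_k}=\nu\big(\overline{T_k(\rho_\e)\div\vu_\e}-\overline{T_k}\div\vu\big).
\]
Its left-hand side is non-negative. To see this, pass to the limit in
\[
(1-Z_\e)(p(\rho_\e)-p(s))(T_k(\rho_\e)-T_k(s))\ge0
\]
for constants $s\ge0$, using $Z_\e\to0$ in measure. Then choose $s$ pointwise such that $T_k(s)=\overline{T_k}$.

The function $\Lambda_k(s)=s\log T_k(s)$ satisfies $s\Lambda_k'-\Lambda_k=T_k$. Integrating \eqref{ren} for $\rho_\e$ and for $\rho$, we find for every $\tau$
\[
\lim_{\e\to0}\int_D\big(\Lambda_k(\rho_\e)-\Lambda_k(\rho)\big)(\tau)\le\int_0^\tau\!\!\int_D\big(T_k(\rho)-\overline{T_k}\big)\div\vu .
\]
Both $s-T_k(s)$ and $s\log s-\Lambda_k(s)$ lie in $[0,s^2/k]$. By concavity, $0\le T_k(\rho)-\overline{T_k}\le\rho\in L^2$, and this difference is $O(1/k)$ in $L^1$. Hence the right-hand side vanishes as $k\to\infty$, and
\[
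\limsup_{\e\to0}\int_D(\rho_\e\log\rho_\e)(\tau)\le\int_D(\rho\log\rho)(\tau).
\]
Strict convexity gives $\rho_\e(\tau)\to\rho(\tau)$ in $L^1$, so $\overline p=\rho^\gamma$. The energy inequality follows by lower semicontinuity. This proves Theorem~\ref{thmA}.\qed

\section{Test functions depending on the solution}
From now on, we work under the hypotheses of Theorem~\ref{thmB}. In particular, \eqref{bds} holds. We fix
\[
\delta=\min\Big\{\frac12,\frac{\gamma-1}{\gamma+1}\Big\}\le1-\frac1\gamma .
\]
Radii $r,r',r_\pm$ are powers of $2$, and sums over radii run over such numbers. Convexity of $H$ gives
\begin{equation}\label{coerc}
\rho+p+\rho|\vu|^2\lesssim1+\mathfrak e,\qquad|D^-(t)|\lesssim\E(t),\quad\text{where }D^-=\{x\in D:\rho<\sigma/2\}.
\end{equation}

\subsection{The corrector}
Choose $r_-\in[aL^{20},2aL^{20})$ and $r_+\in(\frac12L^{-40/\delta},L^{-40/\delta}]$. Set
\[
K=\frac1L\big(-\log|x|\,\Id+\beta\,\ve\otimes\ve\big),\qquad\beta=\frac{\nu-\mu}{\nu+\mu},\qquad W=\zeta_{r_-}\Id+(\zeta_{r_+}-\zeta_{r_-})K .
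\]
For $\xi\in\R^2$,
\begin{equation}\label{kelvin}
\div(K\xi)=-(1-\beta)\frac{\xi\cdot\ve}{L|x|},\qquad\curl(K\xi)=-(1+\beta)\frac{\xi\cdot\ve^\perp}{L|x|},\qquad\nu(1-\beta)=\mu(1+\beta).
\end{equation}
Since $\div\ms(\nabla\vv)=\nu\nabla\div\vv+\mu\nabla^\perp\curl\vv$, the distribution $-\div\ms(\nabla(K\xi))$ is $c_*\xi/L$ times the Dirac mass. Thus $K$ is a multiple of Kelvin's fundamental solution of the Lam\'e system.

The field $W$ equals $\Id$ in $B_{r_-}$, equals $K$ for $2r_-\le|x|\le r_+$, and vanishes outside $B_{2r_+}$. Moreover,
\begin{equation}\label{Wbd}
\begin{gathered}
|W|\lesssim1,\qquad\|\nabla W\|_{L^2}^2\lesssim L^{-1},\qquad|x||\nabla W|+|x|^2|\nabla^2W|\lesssim\lambda/L,\\
|W-K|\lesssim\lambda/L\quad\text{for }r_-/2\le|x|\le4r_+ .
\end{gathered}
\end{equation}
We put
\[
\vU_i(t)=\vU(t,z_i),\qquad\vw=\sum_iW\vU_i,\qquad\vy=\vu-\vU+\vw,\qquad d_i(t)=\|\nabla\vy\|_{L^2(B_\e(z_i))} .
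\]
On the $i$-th hole, $\vy=\vU_i-\vU=O(a)$. Hence, by Poincar\'e's inequality and the trace theorem,
\begin{equation}\label{yhole}
|(\vy)_{B_a}|+|(\vy)_{\del B_a}|\lesssim d_i+a .
\end{equation}

\begin{lemma}\label{lem:drag}
We have $\big|Q(\vw,\vy)+\int_D\fk_\e\vU\cdot\vy\big|\lesssim\lambda^{3/2}\e^{\alpha-1}\|\nabla\vy\|_{L^2}+L^{-2}$.
\end{lemma}
\begin{proof}
Write $-\div\ms(\nabla(W\vU_i))=\vb h_--\vb h_+$, where $\vb h_\pm$ is supported in $\overline{A_{r_\pm}}$. Then $|\vb h_\pm|\lesssim\lambda L^{-1}r_\pm^{-2}$. The flux of the stress through a circle between the two annuli is that of $K\vU_i$, so $\int\vb h_\pm=c_*\vU_i/L$. We apply \eqref{poinc} to the pairs of radii $(a,2r_-)$ and $(2r_+,\e)$, and use \eqref{yhole}. This gives
\[
\Big|\int\vb h_-\cdot\vy\Big|+\Big|\int\vb h_+\cdot\vy-\int_{B_\e}\fk_\e\vU_i\cdot\vy\Big|\lesssim\frac{\lambda^{3/2}}L(d_i+a).
\]
Now sum over $i$, using $\sqrt N/L\lesssim\e^{\alpha-1}$ and $|\fk_\e(\vU-\vU_i)|\lesssim\e^{\alpha-1}$ in $B_\e$.
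\end{proof}

Fix $\tau\in(0,T]$ and assume for the moment that
\begin{equation}\label{boot}
S:=\sup_{[0,\tau]}\E\le\e^{2-\delta/16}.
\end{equation}
Until the end of Section~\ref{sec:transport}, time integrals are taken over $(0,\tau)$. We set
\[
Y=\int_0^\tau\|\nabla\vy\|_{L^2}^2\lesssim1,\qquad\cN=\int_0^\tau\E+\lambda^{-3}(Y+S)+\lambda^7\e^{2\alpha-2} .
\]
Note that $L^{-2}\le\e^{2\alpha-2}$. The following estimate for the force on the holes is the core of the proof. It is established in the rest of this section and in Sections~\ref{sec:press} and~\ref{sec:transport}.

\begin{prop}\label{prop:key}
There are $c,C>0$ such that \eqref{boot} implies
\[
\cR_\tau(\vU)+\int_0^\tau Q(\vu,\vw)\le(1-c\lambda^{-2})\int_0^\tau Q(\vy,\vy)+C\cN .
\]
\end{prop}

\subsection{Cut-offs in time}
Let $m(t,r)=\int_{B_r}\rho$ be the mass near a given hole. By \eqref{coerc} and \eqref{boot},
\begin{equation}\label{top}
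\int_{B_\e}(\rho+p)\lesssim\e^{2-\delta/16}\le\e^{1+\delta}.
\end{equation}
Interpolating between $L^1$ and $L^\gamma$, we can fix $q\in(3,\infty)$ so large that, whenever $m(t,r)\lesssim r^{1+\delta}$,
\begin{equation}\label{hold}
\int_{B_r}\rho|v_1v_2v_3|\lesssim r^{1+7\delta/8}\prod_{j=1}^3\|v_j\|_{L^q(B_r)} .
\end{equation}
Put $\Gamma_i=1+\|\vu\|_{L^q(B_\e)}+\|\nabla\vu\|_{L^2(B_\e)}$. We have $\|\nabla\vu\|_{L^2(B_\e)}\lesssim1+d_i$ and $|\vu|\lesssim1+|\vy|$. By the Sobolev-Poincar\'e inequality and \eqref{boot},
\[
\Gamma_i^2\lesssim1+d_i^2+\e^{-2}\int_{B_\e}|\vu|^2\lesssim\e^{-\delta/16}+d_i^2+\e^{-2}\int_{B_\e\cap D^-}|\vy|^2 .
\]
Moreover, $\int_{D^-}|\vy|^2\lesssim|D^-|^{1-\delta/32}\|\nabla\vy\|_{L^2}^2\lesssim\e^{2-\delta/8}\|\nabla\vy\|_{L^2}^2$. Hence, for any measurable sets $I_i\subset(0,\tau)$,
\begin{equation}\label{Gam}
\sum_i\int_{I_i}\Gamma_i^2\lesssim\e^{-\delta/8}\Big(\sum_i|I_i|+Y\Big)\lesssim L^2 .
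\end{equation}

Let $h\in(0,1]$ be a threshold. Constants may depend on $h$; only finitely many values will be used. For each hole, whose index we suppress, define
\[
\theta_r(t)=\zeta\Big(\frac1{hr^{1+\delta}}\int\rho\zeta_r\Big)\quad\text{if }2a\le r\le\e/4,\qquad\theta_r=1\quad\text{otherwise},
\]
\[
P_r=\prod_{r'\ge r}\theta_{r'},\qquad\chi_r=P_{2r}-P_r=P_{2r}(1-\theta_r).
\]
These functions are Lipschitz in time, with $\chi_r\ge0$ and $\sum_r\chi_r\le1$. Thus $\chi_r$ selects the largest scale at which the mass exceeds the threshold. We record three properties.
\begin{enumerate}
\item[(a)] If $r\ge2a$ and $P_{2r}(t)>0$, then $m(t,r')\lesssim r'^{1+\delta}$ for $r\le r'\le\e$. This follows from the definition and \eqref{top}.
\item[(b)] If $\chi_r(t)>0$, then $m(t,2r)\ge hr^{1+\delta}$. Since $2-\gamma+\delta\gamma\le1-\delta$, Jensen's inequality gives $\int_{B_{2r}}p\gtrsim r^{1-\delta}$. By \eqref{coerc}, also $\int_{B_\e}\mathfrak e\gtrsim r^{1-\delta}$.
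\item[(c)] For almost all $t$,
\[
|\dot P_r|\lesssim\Gamma_i\sum_{r'\ge r}\chi_{r'}^{1/2}r'^{-1-\delta/8}\lesssim\Gamma_i\,r^{-1-\delta/8}.
\]
Indeed, $|\dot P_r|\le\sum_{r'\ge r}P_{2r'}|\dot\theta_{r'}|$ and $\frac{\rm d}{{\rm d}t}\int\rho\zeta_{r'}=\int\rho\vu\cdot\nabla\zeta_{r'}$. Now use (a), \eqref{hold}, and $|\zeta'|\lesssim(1-\zeta)^{1/2}$. The last inequality holds because $1-\zeta$ is non-negative with bounded second derivative.
\end{enumerate}
Also, $\dot P_r$ and $\dot\chi_r$ vanish almost everywhere on $\{P_r=0\}$ and $\{\chi_r=0\}$, respectively.

Let $I_i(h)$ be the set of $t\in(0,\tau)$ such that $\int\rho\zeta_r>hr^{1+\delta}$ for some $r\in[2a,\e/4]$, and let $\fb(h)=\sum_i|I_i(h)|$. All $\chi_r$ vanish outside $I_i(h)$, while $\sum_r\chi_r=1$ on $I_i(2h)$.

\begin{lemma}\label{lem:inert}
We have
\begin{gather*}
\sum_{i,r}\iint_{B_{2\sqrt{r\e}}}\Big(\chi_r\frac{\rho(1+|\vu|^2)}{r+|x|}+|\dot\chi_r|\rho|\vu|\Big)\frac r{r+|x|}\lesssim\e^{\delta/8}(\fb(h)+Y),\\
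\sum_{i,r}\chi_r(t)\int_{B_\e}|\rho\vu|(t)\frac r{r+|x|}\lesssim\e^{\delta/2}S\qquad\text{for all }t\in[0,\tau].
\end{gather*}
\end{lemma}
\begin{proof}
Let $\chi_r(t)>0$. Split the disc into $B_r$ and dyadic annuli. By (a), (c), and \eqref{hold}, the first space integral is bounded by a multiple of
\[
\big(r^{7\delta/8}+r^{-\delta/8}(r\e)^{7\delta/16}\big)\Gamma_i^2\lesssim r^{\delta/4}\Gamma_i^2 .
\]
Sum over $r\le\e$ and use \eqref{Gam} with $I_i=I_i(h)$. Next, (a) and (b) give
\[
\int_{B_\e}\rho\frac r{r+|x|}\lesssim r\lesssim\e^\delta\int_{B_\e}\mathfrak e .
\]
The second bound follows from this and $|\rho\vu|\lesssim\rho+\sqrt{\rho\mathfrak e}$.
\end{proof}

The next lemma shows that the pressure makes concentrations of mass short-lived.

\begin{lemma}\label{lem:count}
Let $\Pi(h)=\sum_{i,r}\int\chi_r\,r^{-1}\int_{B_{2r}}p$. For $h=1$,
\[
\fb(1)\lesssim\e^\delta(Y+S)+L^{-2},\qquad\sum_{i,r}r^{-\delta}\int\chi_r\lesssim\Pi(1)\lesssim Y+S+L^{-2}\lesssim1 .
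\]
\end{lemma}
\begin{proof}
There is a Lipschitz field $\phi_0$ with $\phi_0=0$ on $F$, $\phi_0(x)=x$ for $|x|\ge2$, and $\div\phi_0\ge1$ outside $F$. For instance, solve the Stokes system in $B_2\setminus F$ with these boundary values and constant divergence $8\pi/|B_2\setminus F|$. The solution is smooth up to the boundary \cite[Chapter~IV]{Ga}. For $2a\le r\le\e/4$, put
\[
\phi_r=\frac ar\phi_0\Big(\frac xa\Big)\ \text{ in }B_{2r},\qquad\phi_r=\frac{4rx}{|x|^2}\zeta_{\sqrt{r\e}}\ \text{ outside }B_{2r}.
\]
This field is Lipschitz, vanishes on the hole, and satisfies
\[
|\phi_r|+(r+|x|)|\nabla\phi_r|\lesssim\frac r{r+|x|},\qquad\div\phi_r\ge\frac1r\one_{B_{2r}}-\frac C\e\one_{B_\e}\ \text{ in }D_\e .
\]
In particular, $\|\nabla\phi_r\|_{L^2}\lesssim1$. We use $\cR_\tau(\sum_{i,r}\chi_r\phi_r)=0$. The inertial part is bounded by Lemma~\ref{lem:inert}, and the negative part of the pressure term by \eqref{top}. Hence
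\[
\Pi(h)\lesssim\e^{\delta/8}(\fb(h)+Y+S)+\sum_i\int_{I_i(h)}(1+d_i)\lesssim\fb(h)+Y+S .
\]
On the other hand, (b) gives $\Pi(h)\gtrsim\sum_{i,r}r^{-\delta}\int\chi_r\ge\e^{-\delta}\fb(2h)$. Therefore
\[
\fb(2h)\lesssim\e^\delta(\fb(h)+Y+S).
\]
Fix $n$ with $n\delta\ge2\alpha+2$. Iterating from $h=2^{-n}$, where $\fb\le NT$, proves the bound on $\fb(1)$. The bound on $\Pi(1)$ follows.
\end{proof}

From now on $h=1$. Let $\omega_r=\zeta_r-\zeta_{r/2}$, which is supported in $\{r/2\le|x|\le2r\}$. Since $\zeta_r=\sum_{r'\le r}\omega_{r'}$ for $x\ne0$, we have
\[
P(t,x):=1-\sum_r\chi_r\zeta_r=\sum_rP_r\omega_r .
\]

\begin{lemma}\label{lem:red}
We have $\displaystyle\cR_\tau(\vU)+\int Q(\vu,\vw)=\sum_i\iint Pp\div(W\vU_i)+O(\cN)$.
\end{lemma}
\begin{proof}
Let $W_r$ be the value of $W$ at the point $(r,0)$, and put
\[
V_r=\zeta_r(W_r-W)+\Psi_r(\Id-W_r),\qquad\widetilde W=W+\sum_r\chi_rV_r .
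\]
For $r\ge2a$, the field $V_r$ is bounded, vanishes in $B_{2a}$ and outside $B_{2r}$, and $\|\nabla V_r\|_{L^2}\lesssim1$. By \eqref{Wbd},
\begin{align*}
\nabla(\widetilde W\vU_i)&=P\,\nabla(W\vU_i)+O\Big(\sum_r\chi_rr^{-1}\one_{A_r}\Big),\\
\div(\widetilde W\vU_i)&=P\div(W\vU_i)+O\Big(\frac\lambda L\sum_r\chi_rr^{-1}\one_{A_r}\Big).
\end{align*}
The Lipschitz field $\psi=\sum_i[\zeta_{2a}(\vU-\vU_i)+\widetilde W\vU_i]$ coincides with $\vU$ on the holes. Hence $\cR_\tau(\vU)=\cR_\tau(\psi)$.

The part $\sum_i\zeta_{2a}(\vU-\vU_i)$ is $O(a)$, has bounded first derivatives, and is supported in discs of radius $4a$. By \eqref{coerc}, it contributes $O(\int\E+\sqrt Na)$.

Consider now $\sum_i\widetilde W\vU_i$. The inertial terms containing $\chi_r$ or $\dot\chi_r$, apart from the one with $P\nabla W$, are $O(\cN)$ by Lemmas~\ref{lem:inert} and~\ref{lem:count}. Those containing $W$ without space derivative are $O(Nr_+^\delta)$ by \eqref{disc}. By (a), \eqref{hold}, and \eqref{Gam},
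\[
\sum_i\iint P\rho|\vu|^2|\nabla W|\lesssim\sum_{r\le2r_+}r^{7\delta/8}\sum_i\int\Gamma_i^2\lesssim L^{-2}.
\]
The viscous term differs from $-\int Q(\vu,\vw)$ by at most a multiple of
\[
\sum_i\int_{I_i(1)}(1+d_i)\lesssim\e^{-\delta/2}\fb(1)+\e^{\delta/2}Y\lesssim\cN .
\]
Finally, the error in the pressure term is $O(\lambda L^{-1}\Pi(1))=O(\cN)$.
\end{proof}

\section{Convergence to regular solutions}
It remains to estimate the pressure term in Lemma~\ref{lem:red}. We first bound a truncated pressure in $L^2$, and then use that it is transported past the holes. The constants in both steps matter.

\subsection{The pressure near the holes}\label{sec:press}
Let $b_r=p/(1+rp)$, regarded as a function of $\rho$. Then
\[
b_r\le1/r,\qquad0\le\rho b_r'\le\gamma b_r,\qquad p-b_r=rpb_r,\qquad b_r\le2b_{r'}\ \text{ for }r'\le2r .
\]
Near each hole, set
\[
g_r=\omega_rb_r,\qquad g=\sum_{r_-L^{-10}\le r\le4r_+}P_rg_r .
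\]
The function $g$ is bounded, satisfies $0\le g\le p$, and is supported in $\mathcal A=\{a\le|x|\le8r_+\}$. We write $\|\cdot\|$ for the norm in $L^2((0,\tau)\times\bigcup_i(z_i+\mathcal A))$, and define
\[
X^2=\sum_i\iint pg\ge\|g\|^2,\qquad\G[\vv]=\nu\div\vv-2\mu\,\ve\cdot\langle\ve^\perp\curl\vv\rangle .
\]

\begin{lemma}\label{lem:press}
We have $X\le\|\G[\vy]\|+C\lambda\e^{\alpha-1}$. In particular, $X\lesssim Y^{1/2}+\lambda\e^{\alpha-1}$.
\end{lemma}
\begin{proof}
For a function $v$ supported in an annulus, set
\[
v^*=-2\ve^\perp\cdot\langle v\ve\rangle,\qquad\B v=\nabla\Delta^{-1}v+\nabla^\perp\Delta^{-1}v^* .
\]
Then $\div\B v=v$ and $\curl\B v=v^*$. Since $\langle v^*\ve^\perp\rangle=-\langle v\ve\rangle$, we also have
\[
\B v(0)=-\frac1{2\pi}\int\frac{v\ve+v^*\ve^\perp}{|x|}=0 .
\]
With the rotations $O_\vartheta$, we can write $v^*(x)=-\frac1\pi\int_0^{2\pi}v(O_\vartheta x)\sin\vartheta\dd\vartheta$. Hence $\nabla\B$ and $\B\div$ are bounded on $L^q(\R^2)$, and $\B$ is bounded from $L^{2q/(q+2)}$ to $L^q$. As $|g_r|\le1/r$, it follows that
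\[
|\B g_r|\lesssim\min\{|x|/r,\ r/|x|\},\qquad\|\nabla\B g_r\|_{L^q}\lesssim1/r .
\]
By \eqref{ren}, $\del_tg_r=-\div(g_r\vu)+b_r\vu\cdot\nabla\omega_r-\omega_r(\rho b_r'-b_r)\div\vu$. Therefore $\|\del_t\B g_r\|_{L^q}\lesssim\Gamma_i/r$.

We test with
\[
\phi=\sum_i\sum_{r_-L^{-10}\le r\le4r_+}P_r\phi_r,\qquad\phi_r=(\zeta_{rL^{10}}-\zeta_{2a})\B g_r .
\]
This field belongs to $\X$ and vanishes near the holes. The fields $\phi_r$ satisfy the same bounds as $\B g_r$. By (a), (c), \eqref{hold}, \eqref{Gam}, and \eqref{disc},
\[
|\cI_\tau(\phi)|\lesssim\sum_{r\le4r_+}\Big((rL^{10})^{1+7\delta/8}r^{-1-\delta/8}L^2+N(rL^{10})^\delta\Big)\lesssim L^{22}r_+^{3\delta/4}\le L^{-8}.
\]
Since $r\ge aL^{10}$, both $\div\phi_r-g_r$ and $\curl\phi_r-g_r^*$ are bounded by $CL^{-10}|x|^{-1}$ on $A_{2a}\cup A_{rL^{10}}$, and they vanish elsewhere. There are $O(L)$ radii. By Lemma~\ref{lem:mor} and \eqref{bds}, these errors contribute $O(L^{-8})$ to the pressure term and to the viscous term. Thus $\cR_\tau(\phi)=0$ yields
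\[
X^2=\sum_i\iint(\nu g\div\vu+\mu g^*\curl\vu)+O(L^{-8})=\sum_i\iint g\,\G[\vu]+O(L^{-8}).
\]
Hence $X\le\|\G[\vu]\|+CL^{-4}$. By \eqref{kelvin}, $\G[K\xi]=0$. So $\G[\vw]$ is supported in the annuli $A_{r_\pm}$, and \eqref{Wbd} gives $\|\G[\vw]\|\lesssim\lambda\sqrt N/L$. Finally, $\|\G[\vU]\|\lesssim\sqrt Nr_+$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:transport}
We denote by $\mathcal P$ the pressure term in Lemma~\ref{lem:red}. Put
\[
s(x)=\log(|x|/a)+\lambda^4,\qquad\text{so that}\quad s\ge\lambda^4\text{ on }\mathcal A,\qquad\int_{\mathcal A}\frac{\dd x}{|x|^2s^2}\le\frac{2\pi}{\lambda^4}.
\]

\emph{Step 1: rewriting $\mathcal P$.} Let $\hat g=\sum_{r_-\le r\le2r_+}P_rg_r\le g$. On the support of $\nabla W$, we have $0\le Pp-\hat g\le2|x|pg$. Replacing $Pp$ by $\hat g$ in $\mathcal P$ therefore costs $O(\lambda X^2/L)$. The support of $\hat g$ lies in $\{r_-/2\le|x|\le4r_+\}$. There, by \eqref{Wbd},
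\[
\vu-\vy=\vU-W\vU_i=\frac sL\vU_i+O(\lambda^4/L).
\]
Combining this with \eqref{kelvin} and \eqref{Wbd}, we obtain on the same set
\[
\div(W\vU_i)=(1-\beta)\frac{(\vy-\vu)\cdot\ve}{|x|s}
\]
up to an error of norm $O(\lambda^2/L)$ in $L^2$. This error contributes $O(\lambda^2\e^{\alpha-1}X)$. By Lemma~\ref{lem:press} and Young's inequality,
\begin{equation}\label{step1}
\mathcal P=(1-\beta)\sum_i\iint\hat g\,\frac{(\vy-\vu)\cdot\ve}{|x|s}+O(\cN).
\end{equation}

\emph{Step 2: the part containing $\vu$ is $O(\cN)$.} For $r_-\le r\le2r_+$, let $\psi_r$ be the radial function that vanishes outside $B_{2r}$ and satisfies $\nabla\psi_r=\omega_r\ve/(|x|s)$. Then $|\psi_r|\lesssim1/s(r)$ and $|\int b_r\psi_r|\lesssim r$. Testing \eqref{ren} with $P_r\psi_r$ gives
\begin{equation}\label{step2}
\Big|\iint P_rg_r\frac{\vu\cdot\ve}{|x|s}\Big|\lesssim r\Big(1+\int|\dot P_r|\Big)+\frac1{s(r)}\iint_{B_{2r}}P_rb_r|\nabla\vu| .
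\end{equation}
By (c), \eqref{Gam}, and Lemma~\ref{lem:count},
\[
\sum_i\int|\dot P_r|\lesssim L\sum_{r'\ge r}r'^{-1-\delta/8+\delta/2}\lesssim Lr^{-1+3\delta/8}.
\]
So the first term on the right of \eqref{step2}, summed over $i$ and $r$, is $O(L^{-2})$.

For the second term, let $\chi_-=\sum_{r\le2r_+}\chi_r$. Then $\sum_i\int\chi_-\lesssim r_+^\delta$ by Lemma~\ref{lem:count}, and $P_r\le P_{r'}+\chi_-$ for all $r'$. If $rL^{-9}\le|x|\le2r$, the functions $\omega_{r'}$ occurring in $g$ sum to one at $x$, and only $r'\le2r$ contribute. Hence
\[
P_rb_r\le2g+\chi_-/r\qquad\text{for }rL^{-9}\le|x|\le2r .
\]
In the remaining disc, $\|b_r\|_{L^2(B_{rL^{-9}})}\lesssim L^{-9}$. Each $x$ lies in $O(\lambda)$ of the above annuli, and $s(x)\lesssim s(r)$ there. The sum over $i$ and $r$ of the last term in \eqref{step2} is thus at most a multiple of
\[
\lambda\sum_i\iint\frac{g|\nabla\vu|}s+L\sum_i\int(\chi_-+L^{-9})\Gamma_i\lesssim X\big(\lambda^{-3}Y^{1/2}+\e^{\alpha-1}\big)+L^{-2}\lesssim\cN .
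\]
Here we used $|\nabla\vu|\le|\nabla\vy|+C\lambda/(L|x|)$ on $\mathcal A$.

\emph{Step 3: Hardy's inequality.} Wirtinger's inequality on circles gives $\|(\vy-\langle\vy\rangle)/(|x|s)\|\le\lambda^{-4}Y^{1/2}$. Hence \eqref{step1} and Step 2 yield
\begin{equation}\label{step3}
\mathcal P\le\frac{2\mu}{\mu+\nu}X\mathsf h+C\cN,\qquad\mathsf h=\Big\|\frac{\langle\vy\rangle\cdot\ve}{|x|s}\Big\| .
\end{equation}
We use $s$ as radial variable. It ranges over $[s_0,s_1]$, where $s_0=\lambda^4$ and $\log(s_1/s_0)\lesssim\lambda$. The usual substitution $v=\sqrt s\,z$ gives
\[
\int_{s_0}^{s_1}\Big(|v'|^2-\frac{|v|^2}{4s^2}\Big)\dd s+\frac{|v(s_0)|^2}{2s_0}=\int_{s_0}^{s_1}s|z'|^2\dd s+\frac{|z(s_1)|^2}2\ge\frac c{\lambda^2}\int_{s_0}^{s_1}\frac{|v|^2}{s^2}\dd s .
\]
The last step follows from $|z(s)|^2\le2|z(s_1)|^2+2\log(s_1/s_0)\int s|z'|^2$. We apply this to $v=\langle\vy\rangle$ and bound $v(s_0)$ by \eqref{yhole}. Since $\mathsf h^2=\pi\sum_i\iint|v|^2s^{-2}\dd s\dd t$, we get
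\begin{equation}\label{hardy}
(1+c\lambda^{-2})\mathsf h^2\le\|\mathcal H\|^2+C\cN,\qquad\mathcal H=2\ve\cdot\del_{|x|}\langle\vy\rangle .
\end{equation}

\emph{Step 4: comparison with the dissipation.} In polar coordinates, one finds
\[
\del_{|x|}\langle\vy\rangle=\langle\ve\div\vy+\ve^\perp\curl\vy\rangle .
\]
Set $j_1=2\ve\cdot\langle\ve\div\vy\rangle$ and $j_2=2\ve\cdot\langle\ve^\perp\curl\vy\rangle$. On each circle, $j_1$ is the orthogonal projection of $\div\vy$ onto the first harmonics, and $j_2$ is a rotated copy of the corresponding projection of $\curl\vy$. We have
\[
\mathcal H=j_1+j_2,\qquad\G[\vy]=\nu(\div\vy-j_1)+(\nu j_1-\mu j_2).
\]
The mixed terms cancel in the following sum:
\[
\|\G[\vy]\|^2+\mu\nu\|\mathcal H\|^2=\nu^2\|\div\vy-j_1\|^2+(\mu+\nu)\big(\nu\|j_1\|^2+\mu\|j_2\|^2\big)\le(\mu+\nu)\int Q(\vy,\vy).
\]
Let $\kappa=(1+c\lambda^{-2})^{-1/2}$. By Lemma~\ref{lem:press}, $X^2\le\|\G[\vy]\|^2+C\cN$. Using \eqref{step3}, \eqref{hardy}, and $\mu\le\nu$, we conclude
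\[
\mathcal P\le\frac{\kappa X^2+\kappa^{-1}\mu\nu\,\mathsf h^2}{\mu+\nu}+C\cN\le\kappa\int Q(\vy,\vy)+C\cN .
\]
Together with Lemma~\ref{lem:red}, this proves Proposition~\ref{prop:key}.\qed

\subsection{Proof of Theorem~\ref{thmB}}
Let $\vv=\vu-\vU$ and $\vb G=\div\ms(\nabla\vU)-\fk\vU\in L^\infty$. System \eqref{Brink} gives
\[
(\del_t+\vU\cdot\nabla)H'(\sigma)=-p'(\sigma)\div\vU,\qquad\del_t\vU+\vU\cdot\nabla\vU-\vb f=-\nabla H'(\sigma)+\vb G/\sigma .
\]
As in \cite{FJN}, we combine \eqref{EI} with the continuity equation tested with $\frac12|\vU|^2-H'(\sigma)$. In place of the momentum equation, we use the definition of $\cR_\tau(\vU)$. The result is $\E(\tau)\le\Theta(\tau)$ for all $\tau\in[0,T]$, where
\begin{align*}
\Theta(\tau)={}&\E(0)+\cR_\tau(\vU)-\int_0^\tau Q(\vv,\vv)+\int_0^\tau\!\!\int_D\fk\vU\cdot\vv\\
&-\int_0^\tau\!\!\int_D\Big(\rho\vv\otimes\vv:\nabla\vU+\big(p(\rho)-p'(\sigma)(\rho-\sigma)-p(\sigma)\big)\div\vU+\frac{\rho-\sigma}\sigma\vb G\cdot\vv\Big).
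\end{align*}
The function $\Theta$ is continuous, and $\Theta(0)=\E(0)\le M\e^2$.

Suppose that $\Theta\le\e^{2-\delta/16}$ on $[0,\tau]$, so that \eqref{boot} holds. Outside $D^-$, we have $|\rho-\sigma||\vv|\lesssim\mathfrak e$. Moreover,
\[
\int_{D^-}|\vv|\lesssim\E+\E^{3/4}\|\nabla\vy\|_{L^2}\lesssim\E+\E^{1/2}\|\nabla\vy\|_{L^2}^2 .
\]
Hence the second line in $\Theta$ is $O(\cN)$. Next,
\[
Q(\vv,\vv)+Q(\vu,\vw)=Q(\vy,\vy)-Q(\vw,\vy)+Q(\vU,\vw),
\]
and both $Q(\vU,\vw)$ and $\int_D\fk\vU\cdot\vw$ are $O(\|\vw\|_{L^1})=O(L^{-2})$. Proposition~\ref{prop:key} and Lemma~\ref{lem:drag} now give
\[
\Theta(\tau)+c\lambda^{-2}Y\le\E(0)+C\cN+C\|\fk-\fk_\e\|_{W^{-1,2}}Y^{1/2}.
\]
For small $\e$, we absorb the terms containing $Y$ and obtain
\[
\Theta(\tau)+\frac c2\lambda^{-2}Y\le CR_\e+C\int_0^\tau\E+C\lambda^{-3}S,
\]
where $R_\e=\E(0)+\lambda^2\|\fk-\fk_\e\|_{W^{-1,2}}^2+\lambda^7\e^{2\alpha-2}$. The same holds at all earlier times. Taking the supremum, absorbing $\lambda^{-3}S$, and applying Gr\"onwall's lemma, we find $S\lesssim R_\e$. Therefore
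\[
\Theta(\tau)+\lambda^{-2}Y\lesssim R_\e\lesssim\lambda^7\e^2 .
\]
For small $\e$, this implies $\Theta(\tau)\le\frac12\e^{2-\delta/16}$. By continuity, the estimate holds up to $\tau=T$. Poincar\'e's inequality for $\vy$ and $\|\vw\|_{L^2}\lesssim L^{-2}$ complete the proof.\qed

\subsection{Proof of Corollary~\ref{cor}}
(1) For $0<\vartheta<\min\{1,\alpha-2\}$, we have $\|\fk_\e\|_{C^\vartheta}\lesssim\e^{\alpha-2-\vartheta}\to0$. Lemma~\ref{lem:pert} below provides $M$-regular solutions $(\sigma_\e,\vU_\e)$ of \eqref{Brink} with friction $\fk_\e$ and the same initial data as $(\sigma,\vU)$, where $M$ is independent of $\e$. By Theorem~\ref{thmB}, the energy $\E_\e$ of $(\rho_\e,\vu_\e)$ relative to $(\sigma_\e,\vU_\e)$ is $O(\E(0)+\lambda^7\e^{2\alpha-2})$.

The above relative energy computation also applies to the two regular solutions, with $\cR_\tau=0$ and the additional force $-\fk_\e\vU_\e$. It gives
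\[
\|(\sigma_\e-\sigma,\vU_\e-\vU)\|_{L^\infty L^2}\lesssim\|\fk_\e\|_{L^\infty}\lesssim\e^{\alpha-2}.
\]
The potential part of $\mathfrak e$ is comparable to $|\rho-\sigma|^2$ for bounded $\rho$ and to $\rho^\gamma$ for large $\rho$. Hence $\E\lesssim\E_\e+\|(\sigma_\e-\sigma,\vU_\e-\vU)\|_{L^2}^2$, and the claim follows.

(2) On each lattice square of side $2\e$ centred at a point $z_i$, the bounded function $\fk_\e-c_*/4$ has mean zero. The rest of $D$ lies within distance $O(\e)$ of $\del D$. Poincar\'e's inequality gives $\|\fk_\e-c_*/4\|_{W^{-1,2}(D)}\lesssim\e$, so Theorem~\ref{thmB} applies.

In both cases, the stated convergences follow from $\sup\E\to0$ and \eqref{bds}.\qed

\appendix
\section{Regular solutions with small friction}
\begin{lemma}\label{lem:pert}
Let $(\sigma,\vU)\in C^3([0,T]\times\overline D)$ with $\sigma>0$ solve \eqref{Brink} without friction, and let $\vartheta\in(0,1)$. There is $M$ with the following property. If $\fk$ vanishes on $\del D$ and $\|\fk\|_{C^\vartheta(\overline D)}$ is small enough, then \eqref{Brink} has an $M$-regular solution on $[0,T]$ with the same initial data.
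\end{lemma}
\begin{proof}
Write $\mathcal L=\div\ms(\nabla\,\cdot)$. We look for a solution $(\sigma+\varsigma,\vU+\vb V)$. This means that
\begin{gather*}
\del_t\varsigma+\div(\varsigma(\vU+\vb V))=-\div(\sigma\vb V),\qquad\del_t\vb V-\sigma^{-1}\mathcal L\vb V=\vb N(\vb V),\\
\begin{aligned}
\vb N(\vb V)={}&-\vb V\cdot\nabla\vU-(\vU+\vb V)\cdot\nabla\vb V-\nabla\big(H'(\sigma+\varsigma)-H'(\sigma)\big)\\
&+\Big(\frac1{\sigma+\varsigma}-\frac1\sigma\Big)\mathcal L(\vU+\vb V)-\frac{\fk(\vU+\vb V)}{\sigma+\varsigma},
\end{aligned}
\end{gather*}
with zero initial data and $\vb V=0$ on $\del D$. Let $\|\vb V\|_t$ be the norm in $C^{1+\vartheta/2,2+\vartheta}([0,t]\times\overline D)$.

Given $\vb V$ with these side conditions and $\|\vb V\|_T$ small, solve the first equation by characteristics. This gives
\[
\|\varsigma(t)\|_{C^{1,\vartheta}}\lesssim\int_0^t\|\vb V\|_{t'}\dd t',\qquad\|\del_t\varsigma(t)\|_{C^\vartheta}\lesssim\|\vb V\|_t,
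\]
and in particular $\sigma+\varsigma\ge\sigma/2$. Also $|\vb V(t)|\le\int_0^t\|\vb V\|_{t'}\dd t'$. By interpolation, for any $\kappa>0$, the norms of $\varsigma,\nabla\varsigma,\vb V,\nabla\vb V$ in $C^{\vartheta/2,\vartheta}([0,t]\times\overline D)$ are at most $\kappa\|\vb V\|_t+C_\kappa\int_0^t\|\vb V\|_{t'}\dd t'$.

The field $\vb N(\vb V)$ vanishes on $\{0\}\times\del D$, which is the compatibility condition. By the Schauder theory for parabolic systems \cite[Chapter~VII, \S10]{LSU}, the problem $\del_t\vb V'-\sigma^{-1}\mathcal L\vb V'=\vb N(\vb V)$ with zero initial and boundary data has a unique solution, and $\|\vb V'\|_t\le C\|\vb N(\vb V)\|_{C^{\vartheta/2,\vartheta}([0,t]\times\overline D)}$ with $C$ independent of $t\le T$. Choosing $\kappa$ small, we get
\[
\|\vb V'\|_t\le C_1\|\fk\|_{C^\vartheta}+\frac14\|\vb V\|_t+C_1\int_0^t\|\vb V\|_{t'}\dd t' .
\]
For small $\fk$, the map $\vb V\mapsto\vb V'$ therefore preserves the set defined by $\|\vb V\|_t\le4C_1\|\fk\|_{C^\vartheta}\exp(4C_1t)$ for all $t\le T$. This set is convex and compact in $C([0,T]\times\overline D)$. The map is continuous on it, by compactness and uniqueness for the two linear problems. Schauder's fixed point theorem gives the solution, and the above bounds give $M$.
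\end{proof}

\end{document}
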